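\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{cite}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Sr}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Power and the Limits of Group Network Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group with a suitable family of subgroups defines a network code. Finite groups generate the entropy region, and some of them, such as $PGL(2,q)$, violate the Ingleton inequality. Codes over powers of these groups have therefore been proposed as a remedy for the insufficiency of linear codes. We show that such codes do improve on linear codes, but that they can be almost as far from capacity as routing. On one explicit network, the Ingleton-violating subgroups of $PGL(2,q)$ give an optimal code whose rates no linear or abelian code can approach. Our main result goes in the opposite direction. For every finite group $K$ and every $\varepsilon>0$ there are networks with $n$ sources in which a simple nonlinear code achieves rate $n^{-\varepsilon}$, while no group code over any subgroup of any power of $K$ exceeds rate $n^{-1+\varepsilon}$. Routing achieves $1/n$. The bound holds at every block length and for every choice of subgroups, and it extends to all groups whose Sylow subgroups have nilpotency class below a given bound. The same networks defeat all finite groups, with no restriction on the class, when each source is given its own direct factor. The proof uses source independence to pass to Sylow subgroups, and then replaces the tensor product of linear algebra by polynomial sequences in nilpotent groups.
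\end{abstract}

\section{Introduction}
\label{section:intro}

\IEEEPARstart{L}{et} $G_1,\dots,G_n$ be subgroups of a finite group $G$, and let $\Lambda$ be a uniformly random element of $G$. For $\alpha\subseteq\{1,\dots,n\}$ the cosets $\Lambda G_i$, $i\in\alpha$, have joint entropy $h_\alpha=\log|G:G_\alpha|$, where $G_\alpha=\bigcap_{i\in\alpha}G_i$. Chan and Yeung \cite{ChanYeung} proved that the vectors $(h_\alpha)$ obtained in this way generate the same closed cone as the entropy vectors of all discrete random variables. That cone governs the capacity of wired networks, so it is natural to look for good network codes among finite groups. This paper examines how good such codes can be.

\subsection{Group Network Codes}

Consider a directed acyclic network with a set $\Sr$ of sources, each demanded by some sinks. A \emph{group network code} over $G$, introduced by Chan \cite{ChanOpt}, attaches a subgroup $G_t$ to each source and each edge $t$, and lets $t$ carry the coset $\Lambda G_t$. We use the formulation of Mao, Thill and Hassibi \cite{MTH}, which imposes three requirements.
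\begin{itemize}
\item[(R1)] The sources are independent: $|G:\bigcap_{v\in\Sr}G_v|=\prod_{v\in\Sr}|G:G_v|$.
\item[(R2)] The subgroup of an edge contains the intersection of the subgroups of its inputs.
\item[(R3)] The subgroup of a source contains the intersection of the subgroups entering any sink that demands it.
\end{itemize}
The code is \emph{abelian} if $G$ is abelian, and \emph{homomorphic} if all the $G_t$ are normal. Vector linear codes over finite fields are abelian.

Requirement (R1) says that every tuple of messages can be sent. The groups in the proof of the Chan--Yeung theorem satisfy it only approximately, so that theorem does not tell us which rates group codes achieve.

\subsection{Linear Codes and the Ingleton Inequality}

Dougherty, Freiling and Zeger \cite{DFZ} showed that linear codes do not achieve capacity in general, and Blasiak, Kleinberg and Lubetzky \cite{BKL} showed that they can miss it by a power of the size of the network. Chan and Grant \cite{ChanGrant} proved that abelian codes are insufficient as well. Their argument rests on the Ingleton inequality \cite{Ingleton}
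\begin{equation}\label{equation:ingleton}
h_{12}+h_{13}+h_{14}+h_{23}+h_{24}\ \geq\ h_1+h_2+h_{34}+h_{123}+h_{124},
\end{equation}
which holds for normal subgroups (see \cite[Sec.~III]{MTH}) but not for all random variables. The nonlinear codes in these works are not designed to satisfy (R1)--(R3).

Mao, Thill and Hassibi \cite{MTH} found that $PGL(2,q)$ violates \eqref{equation:ingleton} for all $q\geq5$, and extended the violation to other linear groups. They proposed network codes over direct powers of these groups and their subgroups, a class that contains linear codes. As a general way to meet (R1), they suggested giving each source its own direct factor. They did not exhibit a network on which such codes do better than linear ones.

\subsection{Discussion}

The proposal raises three questions.
\begin{enumerate}
\item Is there a network on which a code built from an Ingleton-violating group beats every abelian code?
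\item Is there a finite group whose powers achieve the capacity of every network, at least up to a constant factor?
\item Can capacity be approached by allowing arbitrary groups, with one direct factor for each source?
\end{enumerate}

The answer to the first is yes. We give a network with $24$ sources on which the subgroups of \cite{MTH} yield an optimal code, and on which the loss of abelian codes is bounded below in terms of the Ingleton ratio (Theorem~\ref{theorem:gain}).

The answer to the second is no, by nearly the largest possible margin. For each $s$ and $\varepsilon>0$ we construct networks with $n$ sources on which a nonlinear code achieves rate $n^{-\varepsilon}$, whereas groups whose Sylow subgroups have class at most $s$ cannot exceed $n^{-1+\varepsilon}$ (Theorem~\ref{theorem:main}). This is our main result. It assumes nothing about the subgroups beyond (R1)--(R3). The groups may be nonsolvable and arbitrarily large, and they may violate the Ingleton inequality.

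The answer to the third is also no. In index coding, a code with one direct factor per source is at most three times better than an abelian code (Theorem~\ref{theorem:product}), so it fails on the same networks.

We do not settle whether a single network defeats all group codes. The network in Theorem~\ref{theorem:main} depends on $s$, and Theorem~\ref{theorem:product} restricts the sources.

Several ingredients come from earlier work. The hard networks are built from the set systems of Frankl and Wilson \cite{FW}, which Lubetzky and Stav \cite{LS} used to separate nonlinear from scalar linear index codes. For vector linear codes, a lower bound follows by tensoring the code with a low-rank matrix of complementary support; see Bukh and Cox \cite{BukhCox}. A nonabelian group has no such tensor product, and our contribution is a substitute for it. We first show that, because of (R1), every group code contains a group code over each Sylow subgroup. We then raise group elements to the powers prescribed by the matrix. The resulting polynomial sequences are determined by few of their values, a fact that belongs to the theory of Leibman \cite{Leibman} and of Host and Kra \cite{HostKra}.

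Two other lines of work are related. Wei, Langberg and Effros \cite{WLE} study local descriptions of group network codes. Khazaei \cite{Khazaei} recently separated the abelian and homomorphic entropy cones, and asked about the corresponding advantage in network coding. Theorem~\ref{theorem:product} bounds the advantage of homomorphic over abelian index codes.

Section~\ref{section:notation} fixes notation, and Section~\ref{section:model} describes the networks we use. Section~\ref{section:gain} answers the first question. Section~\ref{section:bound} proves a general lower bound for group codes, which Section~\ref{section:main} applies to the second question. Section~\ref{section:product} treats direct product sources, and Section~\ref{section:conclusion} concludes. Two group-theoretic lemmas are proved in the appendices.

\section{Notation}
\label{section:notation}

All groups and alphabets are finite, groups act on the left, and logarithms have base $2$.
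\begin{description}[\IEEEsetlabelwidth{$\gamma_i(P)$\quad}\IEEEusemathlabelsep]
\item[{$[n]$}] the set $\{1,\dots,n\}$.
\item[$m_p$] the largest power of the prime $p$ that divides the integer $m$.
\item[$x_S$] the restriction of a tuple $x$ to the index set $S$.
\item[$\nn$] the nonnegative integers. For $t\in\nn^r$ we put $|t|=t_1+\dots+t_r$.
\item[$\ip{t}{c}$] the inner product $\sum_i t_ic_i$.
\item[$Hw$] the orbit of the point $w$ under the group $H$.
\item[$K^m$] the direct product of $m$ copies of $K$.
\item[$\gamma_i(P)$] the lower central series: $\gamma_0(P)=\gamma_1(P)=P$ and $\gamma_{i+1}(P)=[\gamma_i(P),P]$ for $i\geq1$. The group $P$ has \emph{class at most $s$} if $\gamma_{s+1}(P)=1$.
\end{description}

A group has \emph{Sylow class at most $s$} if all its Sylow subgroups have class at most $s$. This property passes to subgroups, quotients and direct products.

\section{Index Coding Networks and Group Actions}
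\label{section:model}

All our networks are instances of index coding \cite{BBJK}.

\begin{definition}
An \emph{index coding network} consists of a set $\Sr$ of messages and a list of receivers. A receiver, written $S\Rightarrow v$, knows the messages in $S\subseteq\Sr$ and demands a message $v\notin S$. Every message is demanded at least once. A \emph{code} consists of alphabets $Q_v$, $v\in\Sr$, and a surjection $\phi:\prod_vQ_v\to W$ such that, for every receiver $S\Rightarrow v$,
\begin{equation}\label{equation:decode}
\phi(x)=\phi(x')\ \text{ and }\ x_S=x'_S\quad\Longrightarrow\quad x_v=x'_v.
\end{equation}
We call $\phi(x)$ the \emph{broadcast}. If no $Q_v$ is a single point, the \emph{length} of the code is $\log|W|/\min_v\log|Q_v|$.
\end{definition}

In the corresponding graph, all sources feed a relay with one outgoing edge, the bottleneck. The head of the bottleneck feeds every sink, and the sink $S\Rightarrow v$ also has direct edges from the sources in $S$. Only the bottleneck has limited capacity. The reciprocal of the length is the common rate of the sources when that capacity is $1$. With $n$ messages, every code has length at least $1$, and sending all messages uncoded gives length $n$.

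\begin{lemma}\label{lemma:action}
A code comes from a group network code over $G$ if and only if $G$ acts on each $Q_v$ and on $W$ in such a way that the coordinatewise action on $\prod_vQ_v$ is transitive and $\phi(gx)=g\phi(x)$ for all $g$ and $x$.
\end{lemma}
\begin{IEEEproof}
Given a group network code, let $G_W$ be the subgroup of the bottleneck, and put $Q_v=G/G_v$ and $W=G/G_W$. By (R1), the orbit of the tuple $(G_v)_v$ is all of $\prod_vQ_v$. By (R2), $\bigcap_vG_v\leq G_W$, so $(gG_v)_v\mapsto gG_W$ is a well defined equivariant map. The subgroup of an edge entering the sink $S\Rightarrow v$ contains $G_W$ or some $G_u$ with $u\in S$. Hence (R3) gives $G_W\cap\bigcap_{u\in S}G_u\leq G_v$, which is \eqref{equation:decode}.

Conversely, fix a tuple $o$. Let $G_v$ and $G_W$ be the stabilizers of $o_v$ and $\phi(o)$, and let all other edges forward their input. The same three equivalences give (R1)--(R3).
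\end{IEEEproof}

From now on, a \emph{group code} means a code with such an action.

\section{An Optimal Code from $PGL(2,q)$}
\label{section:gain}

\subsection{The Network}

Let $\Pa=\{12,13,14,23,24\}$. The network has a set $\B$ of $10$ \emph{base} messages and a set $\A$ of $14$ \emph{auxiliary} messages:
\[
\B=\{\omega\}\cup\{g_i:i\in[4]\}\cup\{u_{ij}:ij\in\Pa\},\qquad
\A=\{y_i:i\in[4]\}\cup\{a_{ij},b_{ij}:ij\in\Pa\}.
\]
We use the same letter for a message and its value. The receivers are as follows, where $ij$ ranges over $\Pa$.
\begin{itemize}
\item[(D1)] $\{\omega,g_i\}\Rightarrow y_i$ for $i\in[4]$;\quad $\{u_{ij},g_i\}\Rightarrow a_{ij}$;\quad $\{u_{ij},g_j\}\Rightarrow b_{ij}$.
\item[(D2)] $\{y_i,g_i\}\Rightarrow\omega$ for $i=1,2$;\quad $\{a_{ij},g_i\}\Rightarrow u_{ij}$.
\item[(D3)] $\{y_i,a_{ij},b_{ij}\}\Rightarrow y_j$.
\item[(D4)] For each $\alpha\in\{34,123,124\}$, the set $\{y_i:i\in\alpha\}$ is the side information of receivers demanding $\omega$ and each $g_i$ with $i\in\alpha$.
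\end{itemize}
Using auxiliary messages as one-time pads to test functional dependence is a standard device \cite{ChanGrant,ESG}. The difficulty here is to make the pads compatible with a transitive group action.

Let $G_1,\dots,G_4\leq G$ satisfy $G_{34}=G_{123}=G_{124}=1$. Their Ingleton ratio is
\[
\rho=\frac{|G_{12}||G_{13}||G_{14}||G_{23}||G_{24}|}{|G_1||G_2|},
\]
and they violate \eqref{equation:ingleton} exactly when $\rho>1$. Attach a group $H_v$ to each message $v$ by
\[
H_\omega=H_{y_i}=G,\qquad H_{g_i}=H_{a_{ij}}=G_i,\qquad H_{b_{ij}}=G_j,\qquad H_{u_{ij}}=G_{ij}.
\]
Put $R_v=\log|H_v|$ and $R=\sum_{v\in\A}R_v$.

\begin{theorem}\label{theorem:gain}
For the network (D1)--(D4) the following hold.
\begin{enumerate}
\item[a)] There is a group code over a subgroup of $G^{24}$ with $\log|Q_v|=R_v$ for all $v$ and $\log|W|=R$.
\item[b)] Every code with $\log|Q_v|\geq\lambda R_v$ for all $v$ has $\log|W|\geq\lambda R$.
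\item[c)] If the code in b) is linear, abelian or homomorphic, then $\log|W|\geq\lambda\left(R+\tfrac1{10}\log\rho\right)$.
\end{enumerate}
\end{theorem}

\begin{example}
In $PGL(2,q)$, acting on the projective line, let $G_1,G_2,G_3,G_4$ be the setwise stabilizers of $\{0,-1,\infty\}$, $\{0\}$, $\{0,-1\}$ and $\{0,\infty\}$. By \cite[Secs.~V and VII]{MTH}, the three intersections above are trivial and $\rho=4(q-1)/(3q)$. So for every $q\geq5$ the code in a) is optimal, and linear codes stay bounded away from its rates at all block lengths.
\end{example}

\subsection{The Code}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem:gain}, part a)]
Take $Q_v=H_v$. For each auxiliary message $v$ define an element $\hat v\in H_v$ by
\[
\hat y_i=\omega g_i,\qquad \hat a_{ij}=u_{ij}g_i,\qquad \hat b_{ij}=u_{ij}g_j.
\]
The broadcast is $(v^{-1}\hat v)_{v\in\A}$, so $\log|W|=R$. Given the broadcast, knowing $v$ is the same as knowing $\hat v$. This settles (D1) and (D2). For (D3) we have $\hat y_j=\hat y_i\hat a_{ij}^{-1}\hat b_{ij}$. For (D4), the cosets $\hat y_iG_i=\omega G_i$, $i\in\alpha$, intersect in $\omega G_\alpha=\{\omega\}$, and then $g_i=\omega^{-1}\hat y_i$.

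Let $h=(h_v)$ in $\prod_vH_v\leq G^{24}$ act on the messages by
\begin{align*}
\omega&\mapsto h_\omega\omega, & g_i&\mapsto g_ih_{g_i}^{-1}, & u_{ij}&\mapsto h_{u_{ij}}u_{ij},\\
y_i&\mapsto h_\omega y_ih_{y_i}^{-1}, & a_{ij}&\mapsto h_{u_{ij}}a_{ij}h_{a_{ij}}^{-1}, & b_{ij}&\mapsto h_{u_{ij}}b_{ij}h_{b_{ij}}^{-1}.
\end{align*}
This is well defined because $h_{u_{ij}}\in G_i\cap G_j$. It is transitive: the base coordinates of $h$ move the base messages arbitrarily, after which each $h_v$ with $v\in\A$ moves $v$ arbitrarily. The component $z=v^{-1}\hat v$ of the broadcast is sent to $h_vzh_{g_k}^{-1}$, where $g_k$ is the right factor of $\hat v$. Hence $\phi$ is equivariant, and Lemma~\ref{lemma:action} applies.
\end{IEEEproof}

\subsection{The Converse}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem:gain}, parts b) and c)]
By (D1), the broadcast is injective in the auxiliary messages once the base messages are fixed. This proves b).

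For c), let $x$ be a uniform message tuple and $Z=\phi(x)$. Write
\[
m(S)=\sum_{v\in S}\log|Q_v|,\qquad F(S)=H(x_S\mid Z),\qquad \delta=H(Z)-m(\A),
\]
and $F(S\mid S')=F(S\cup S')-F(S')$. Then $F(S)\leq m(S)$, while (D1) gives $F(\B)=F(\Sr)=m(\B)-\delta$. By subadditivity, disjoint sets $S,S'\subseteq\B$ therefore satisfy
\begin{equation}\label{equation:base}
F(S\mid S')\geq m(S)-\delta .
\end{equation}

From (D2) and \eqref{equation:base} we get $F(y_i)\geq F(\omega\mid g_i)\geq m(\omega)-\delta$ for $i=1,2$. From (D4) and \eqref{equation:base} we get $F(y_\alpha)\geq m(\omega)+\sum_{i\in\alpha}m(g_i)-\delta$ for $\alpha\in\{34,123,124\}$. Adding these five bounds,
\begin{equation}\label{equation:lower}
F(y_1)+F(y_2)+F(y_3,y_4)+F(y_1,y_2,y_3)+F(y_1,y_2,y_4)\ \geq\ 5m(\omega)+2\sum_im(g_i)-5\delta .
\end{equation}

Now fix $ij\in\Pa$ and let $\B'=\B\setminus\{u_{ij}\}$. Given $Z$, the messages in $\B'$ determine $y_i$ and $y_j$ by (D1), and together with $a_{ij}$ they determine $u_{ij}$ by (D2). Hence
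\[
F(a_{ij}\mid y_i,y_j)\geq F(a_{ij}\mid\B')\geq F(u_{ij}\mid\B')\geq m(u_{ij})-\delta .
\]
By (D3), $F(y_i,y_j,a_{ij})\leq F(y_i,a_{ij},b_{ij})$. Therefore
\begin{equation}\label{equation:upper}
F(y_i,y_j)\leq m(y_i)+m(a_{ij})+m(b_{ij})-m(u_{ij})+\delta .
\end{equation}

In a linear, abelian or homomorphic code, the four variables $(Z,y_i)$ are coset variables of normal subgroups, so they satisfy \eqref{equation:ingleton}. Each side of \eqref{equation:ingleton} has five terms, so $F$ satisfies it too. Combining this with \eqref{equation:lower} and \eqref{equation:upper}, and substituting for $\delta$, we obtain
\begin{align*}
10H(Z)\ \geq\ {}&5m(\omega)+2\sum_im(g_i)+\sum_{ij}m(u_{ij})+9\sum_{ij}\big(m(a_{ij})+m(b_{ij})\big)\\
&+7m(y_1)+8m(y_2)+10m(y_3)+10m(y_4).
\end{align*}
All coefficients are positive, so we may replace each $m(v)$ by $\lambda R_v$. The right side then equals $\lambda(10R+\log\rho)$. Since $H(Z)\leq\log|W|$, part c) follows.
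\end{IEEEproof}

\section{A Lower Bound for Arbitrary Group Codes}
\label{section:bound}

In this section $\Sr=[n]$, and we consider a group code over an arbitrary finite group $G$. For each prime $p$, let $\mu_p$ be the largest size of an orbit of a $p$-subgroup of $G$ on $W$. We bound the $p$-parts of the message alphabets in terms of $\mu_p$, and then combine the primes.

\subsection{Passing to a Sylow Subgroup}

A Sylow subgroup need not be transitive on the message tuples. It is, however, transitive on a product of subsets of the alphabets. This is where exact source independence is used.

\begin{lemma}\label{lemma:sylow}
Let $P$ be a Sylow $p$-subgroup of $G$. There are $P$-orbits $O_v\subseteq Q_v$ with $|O_v|=|Q_v|_p$ such that $P$ is transitive on $\prod_vO_v$.
\end{lemma}
\begin{IEEEproof}
Let $\Omega$ be a transitive $G$-set and let $z\in\Omega$ have stabilizer $H$. Since $|P\cap H|\leq|H|_p$, the orbit $Pz$ has size at least $|G|_p/|H|_p=|\Omega|_p$. Orbit sizes are powers of $p$ and add up to $|\Omega|$, so some orbit has size exactly $|\Omega|_p$.

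Apply this to each $Q_v$ separately to choose $O_v$. The set $\prod_vO_v$ is $P$-invariant and has size $|\prod_vQ_v|_p$. As $G$ is transitive on $\prod_vQ_v$, no $P$-orbit there is smaller. So $\prod_vO_v$ is a single orbit.
\end{IEEEproof}

\subsection{Polynomial Sequences}

The next lemma generalizes the fact that a polynomial of degree at most $s$ is determined by its values at the points $t\in\nn^r$ with $|t|\leq s$. Appendix~\ref{section:cubes} gives a short proof using the cube groups of Host and Kra.

\begin{lemma}\label{lemma:poly}
Let $P$ be a group of class at most $s$, let $H\leq P$, and let
\[
g(t)=a_1^{\ip{t}{c_1}}a_2^{\ip{t}{c_2}}\cdots a_k^{\ip{t}{c_k}}\qquad(t\in\nn^r)
\]
for some $a_i\in P$ and $c_i\in\z^r$. If $g(t)\in H$ whenever $|t|\leq s$, then $g(t)\in H$ for all $t\in\nn^r$.
\end{lemma}

The exponents that we need are supplied by a low-rank matrix which vanishes on the side information.

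\begin{definition}
A network has a \emph{$p$-certificate of dimension $r$} if it has receivers $S_v\Rightarrow v$, one for each $v\in[n]$, with the following property. For every power $p^e$ there are vectors $c_v,d_v\in\nn^r$ such that, modulo $p^e$,
\begin{equation}\label{equation:cert}
\ip{d_v}{c_v}\equiv1\qquad\text{and}\qquad\ip{d_v}{c_u}\equiv0\quad\text{for all }u\in S_v .
\end{equation}
\end{definition}

\begin{proposition}\label{proposition:prime}
Suppose that the network has a $p$-certificate of dimension $r$, and that a Sylow $p$-subgroup of $G$ induces a group of class at most $s$ on $W$. Then
\[
\sum_{v=1}^n\log|Q_v|_p\ \leq\ \binom{r+s}{s}\log\mu_p .
\]
\end{proposition}
\begin{IEEEproof}
Take $P$ and $O_v$ from Lemma~\ref{lemma:sylow}, and vectors satisfying \eqref{equation:cert} modulo $|P|$. Fix $o\in\prod_vO_v$ and put $w=\phi(o)$. By transitivity, for every $u\in[n]$ and $\xi\in O_u$ we can choose $g_{u,\xi}\in P$ with
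\[
g_{u,\xi}\,o_u=\xi\qquad\text{and}\qquad g_{u,\xi}\,o_{u'}=o_{u'}\quad\text{for all }u'\neq u.
\]
These elements need not commute, and $g_{u,\xi}$ may move the other points of $O_{u'}$. For $x\in\prod_vO_v$ define
\[
g_x(t)=g_{1,x_1}^{\ip{t}{c_1}}\,g_{2,x_2}^{\ip{t}{c_2}}\cdots g_{n,x_n}^{\ip{t}{c_n}} .
\]
The set $T=\{t\in\nn^r:|t|\leq s\}$ has $\binom{r+s}{s}$ elements. It suffices to show that the map
\[
x\mapsto\big(g_x(t)\,w\big)_{t\in T}\ \in\ (Pw)^T
\]
is injective, since $|Pw|\leq\mu_p$.

Suppose that $x$ and $x'$ have the same image. Then $g_x(t)^{-1}g_{x'}(t)$ fixes $w$ for all $t\in T$. Apply Lemma~\ref{lemma:poly} in the group induced by $P$ on $W$, with $H$ the stabilizer of $w$. It shows that $g_x(t)w=g_{x'}(t)w$ for all $t\in\nn^r$. In particular, for each $v$ the two message tuples
\[
z=g_x(d_v)\,o\qquad\text{and}\qquad z'=g_{x'}(d_v)\,o
\]
have the same broadcast.

Let $u\in S_v$. By \eqref{equation:cert} the $u$-th factor of $g_x(d_v)$ is trivial, and every other factor fixes $o_u$. So $z_u=o_u$, and likewise $z'_u=o_u$. The receiver $S_v\Rightarrow v$ now forces $z_v=z'_v$.

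It remains to compute $z_v$. The factors of $g_x(d_v)$ with index greater than $v$ fix $o_v$. The $v$-th factor is $g_{v,x_v}$, by \eqref{equation:cert}, and it sends $o_v$ to $x_v$. Thus $z_v=h\,x_v$, where
\[
h=g_{1,x_1}^{\ip{d_v}{c_1}}\cdots g_{v-1,x_{v-1}}^{\ip{d_v}{c_{v-1}}}
\]
depends only on $x_1,\dots,x_{v-1}$. If $x$ and $x'$ agree in the first $v-1$ coordinates, then $hx_v=z_v=z_v'=hx'_v$, and so $x_v=x'_v$. By induction $x=x'$.
\end{IEEEproof}

\subsection{Combining the Primes}

An orbit of a $p$-subgroup on $W$ can be larger than $|W|_p$. The following lemma controls the total excess. It is proved in Appendix~\ref{section:primes}.

\begin{lemma}\label{lemma:primes}
For each $s$ there is a constant $\kappa(s)$ such that $\sum_p\log\mu_p\leq\kappa(s)\log|W|$ whenever a group of Sylow class at most $s$ acts transitively on a set $W$.
\end{lemma}

\begin{corollary}\label{corollary:bound}
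If a network with $n$ messages has a $p$-certificate of dimension $r$ for every prime $p$, then every group code over a group of Sylow class at most $s$ has length at least
\[
\frac{n}{\kappa(s)\binom{r+s}{s}} .
\]
\end{corollary}
\begin{IEEEproof}
Sum Proposition~\ref{proposition:prime} over all $p$ and apply Lemma~\ref{lemma:primes}. This gives $\sum_v\log|Q_v|\leq\kappa(s)\binom{r+s}{s}\log|W|$.
\end{IEEEproof}

The certificates for different primes may use different receivers. The construction in the next section exploits this freedom.

\section{Networks on which Group Codes Fail}
\label{section:main}

\subsection{The Construction}

Fix integers $a\geq1$ and $n\geq2$. For each of the primes $\ell=2$ and $\ell=3$ we define $n$ receivers on the same message set $[n]$.

Put $k=\ell^a$, and let $m$ be the least integer with $\binom{m}{k^2-1}\geq n$. Choose distinct subsets $X_1,\dots,X_n$ of $[m]$, each of size $k^2-1$. The \emph{$\ell$-receiver} of $v$ is $S_v\Rightarrow v$, where
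\[
S_v=\{u\neq v:\ |X_u\cap X_v|\equiv-1\pmod k\}.
\]
Let $r(\ell)=\sum_{i<k}\binom mi$ and $r=\max\{r(2),r(3)\}$. For fixed $a$ we have $m=O\big(n^{1/(k^2-1)}\big)$ and $r(\ell)=O(m^{k-1})=O\big(n^{1/(k+1)}\big)$. Hence
\begin{equation}\label{equation:r}
r=O\big(n^{1/(2^a+1)}\big).
\end{equation}
Let $\mathcal N(n,a)$ be the network with all $2n$ receivers.

\begin{lemma}\label{lemma:short}
The network $\mathcal N(n,a)$ has a code with one-bit messages and length at most $3r$.
\end{lemma}
\begin{IEEEproof}
For each $\ell$, read the bits $x_u$ as elements of $\f_\ell$, and broadcast the sum $\sum_{u:\,Y\subseteq X_u}x_u$ for every $(k-1)$-subset $Y$ of $[m]$. Adding these symbols over all $Y\subseteq X_v$, the $\ell$-receiver of $v$ obtains
\[
\sum_u\binom{|X_u\cap X_v|}{k-1}x_u .
\]
By Lucas' theorem, $\binom{j}{k-1}$ is $1$ modulo $\ell$ if $j\equiv-1\pmod k$, and $0$ otherwise. So the sum equals $x_v+\sum_{u\in S_v}x_u$, and the receiver recovers $x_v$. The two broadcasts together use at most $r(2)+r(3)\log3\leq3r$ bits.
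\end{IEEEproof}

\begin{lemma}\label{lemma:cert}
The network $\mathcal N(n,a)$ has a $p$-certificate of dimension $r$ for every prime $p$.
\end{lemma}
\begin{IEEEproof}
Choose $\ell\in\{2,3\}$ with $\ell\neq p$, and use the $\ell$-receivers. Consider the polynomial
\[
f(y)=\binom{(y+1)/k-1}{k-1}
\]
of degree $k-1$. We have $f(k^2-1)=1$, and $f(jk-1)=0$ for $1\leq j\leq k-1$. Thus $f(|X_u\cap X_v|)$ is $1$ for $u=v$ and $0$ for $u\in S_v$.

For an integer $y$, the number $(y+1)/k-1$ is a $p$-adic integer, because $p\nmid k$. Hence $f(y)$ is a rational number whose denominator is prime to $p$. In the expansion $f(y)=\sum_{i<k}\theta_i\binom yi$, each $\theta_i$ is an integer combination of $f(0),\dots,f(i)$, so its denominator is prime to $p$ as well.

Index coordinates by the subsets $Y\subseteq[m]$ with $|Y|<k$. Put $c_u(Y)=1$ if $Y\subseteq X_u$, put $d_v(Y)=\theta_{|Y|}$ if $Y\subseteq X_v$, and let all other entries be $0$. Then
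\[
\ip{d_v}{c_u}=\sum_{i<k}\theta_i\binom{|X_u\cap X_v|}{i}=f(|X_u\cap X_v|).
\]
Reducing the entries modulo $p^e$, and padding with zeros to dimension $r$, gives \eqref{equation:cert}.
\end{IEEEproof}

\subsection{The Main Theorem}

\begin{theorem}\label{theorem:main}
Let $s\geq1$ and $\varepsilon>0$. For all sufficiently large $n$ there is an index coding network with $n$ messages and $2n$ receivers such that
\begin{enumerate}
\item[a)] some code has length at most $n^{\varepsilon}$;
\item[b)] every group code over a group of Sylow class at most $s$ has length at least $n^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Choose $a$ with $s/(2^a+1)<\varepsilon$, and take $\mathcal N(n,a)$. By \eqref{equation:r}, both $3r$ and $\kappa(s)\binom{r+s}{s}$ are $o(n^\varepsilon)$. Part a) is Lemma~\ref{lemma:short}. Part b) follows from Lemma~\ref{lemma:cert} and Corollary~\ref{corollary:bound}.
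\end{IEEEproof}

\begin{corollary}\label{corollary:powers}
Let $K$ be any finite group and let $\varepsilon>0$. For all sufficiently large $n$ there is a network with $n$ sources on which every group code over every subgroup of every power $K^m$ falls short of capacity by a factor of at least $n^{1-\varepsilon}$.
\end{corollary}
\begin{IEEEproof}
If $K$ has Sylow class at most $s$, so does every subgroup of $K^m$. Apply Theorem~\ref{theorem:main} with $\varepsilon/2$.
\end{IEEEproof}

No network in this model can have a gap larger than $n$, so the exponent is the best possible.

\begin{remark}
Lemma~\ref{lemma:primes} relies on the classification of finite simple groups, but Corollary~\ref{corollary:powers} does not. Since $\mu_p\leq|W|$, the number of primes dividing $|K|$ can replace $\kappa(s)$ there.
\end{remark}

\begin{example}
Suppose that $q$ is even or $q\equiv\pm3\pmod8$. Then each Sylow subgroup of $PGL(2,q)$ is abelian or dihedral of order $8$. So the network for $s=2$ defeats all subgroups of all direct products of these groups at once, with $q$ allowed to vary from factor to factor. For $q\geq5$, this class includes the groups that beat linear codes in Theorem~\ref{theorem:gain}.
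\end{example}

\section{Sources Given by Direct Factors}
\label{section:product}

We now allow arbitrary groups and restrict the way in which (R1) is met.

\begin{definition}
A group code is a \emph{product code} if $G=H_1\times\dots\times H_n$, where $H_v$ acts trivially on $Q_u$ for all $u\neq v$.
\end{definition}

The source construction of \cite[Prop.~3]{MTH} is the case in which each $H_v$ acts regularly on $Q_v$. Every code with normal source subgroups is a product code once we divide by $\bigcap_vG_v$, since (R1) identifies the quotient with $\prod_vG/G_v$. In particular, this applies to homomorphic codes. In a product code the subgroup of the bottleneck is still arbitrary.

\begin{theorem}\label{theorem:product}
If an index coding network has a product code with alphabets $Q_v$ and $W$, then it has an abelian code with message alphabets of the same sizes and a broadcast alphabet of size at most $|W|^3$.
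\end{theorem}
\begin{IEEEproof}
Fix a message tuple $o$, put $w=\phi(o)$, and let $K_v$ be the stabilizer of $o_v$ in $H_v$. Then $K_v$ is also the stabilizer of $w$ in $H_v$. Indeed, if $h\in H_v$ fixes $w$, then $ho$ and $o$ have the same broadcast and agree outside $v$, so any receiver demanding $v$ forces $ho_v=o_v$.

Write $H_{<v}=\prod_{u<v}H_u$, and define $H_{\leq v}$ and $H_{>v}$ similarly. Since $H_v$ commutes with $H_{<v}$, it permutes the orbits of $H_{<v}$ on $W$. Therefore
\[
A_v^-=\{h\in H_v:\ hw\in H_{<v}w\}
\]
is a subgroup of index $|H_{\leq v}w|/|H_{<v}w|$ in $H_v$. The product of these indices over all $v$ is $|W|$. The same holds for $A_v^+=\{h\in H_v:\ hw\in H_{>v}w\}$. So the subgroups $A_v=A_v^-\cap A_v^+$ contain $K_v$ and satisfy
\begin{equation}\label{equation:index}
\prod_v|H_v:A_v|\leq|W|^2 .
\end{equation}

Let $a,b\in A_v$. Choose $a'\in H_{<v}$ and $b'\in H_{>v}$ with $aw=a'w$ and $bw=b'w$. Elements of different direct factors commute, so
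\[
abw=ab'w=b'aw=b'a'w=a'b'w=a'bw=ba'w=baw .
\]
Hence $[A_v,A_v]\leq K_v$. It follows that $K_v$ is normal in $A_v$ and that $A_v/K_v$ is abelian.

Restrict the code to the message tuples in $\prod_vA_vo_v$. The subgroup $\prod_vK_v$ is normal in $\prod_vA_v$ and fixes $o$ and $w$, so it acts trivially on these tuples and on their broadcasts. The restriction is thus a group code over the abelian group $\prod_vA_v/K_v$, with at most $|W|$ broadcasts. Finally, enlarge message $v$ by an element of a cyclic group of order $|H_v:A_v|$, and broadcast these elements uncoded. The message alphabets regain their sizes $|H_v:K_v|=|Q_v|$, and \eqref{equation:index} gives the bound.
\end{IEEEproof}

\begin{corollary}
For all sufficiently large $n$, the networks of Theorem~\ref{theorem:main} also force length at least $n^{1-\varepsilon}$ on every product code over every finite group.
\end{corollary}
\begin{IEEEproof}
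By Theorem~\ref{theorem:product} and Corollary~\ref{corollary:bound} with $s=1$, such a code has length at least $n/\big(3\kappa(1)(r+1)\big)$, and $r=o(n^\varepsilon)$.
\end{IEEEproof}

\section{Conclusion}
\label{section:conclusion}

Ingleton violations in finite groups have an operational meaning: those of $PGL(2,q)$ give optimal network codes that linear and abelian codes cannot match. They do not remove the weakness of linear codes, however. No finite group, however many copies of it are used, comes within a factor $n^{1-\varepsilon}$ of capacity on all networks with $n$ sources. Arbitrary groups do no better if each source has its own direct factor. The code that defeats them does nothing more than read each message bit in two different fields.

One case remains. If group codes achieve the capacity of all networks, they must use Sylow subgroups of unbounded nilpotency class together with sources that do not come from direct factors. By Lemma~\ref{lemma:sylow}, the natural place to start is with $p$-groups of unbounded class, for which Proposition~\ref{proposition:prime} gives no information. We do not know whether a code over such a group can be short on the networks $\mathcal N(n,a)$.

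\appendices

\section{Proof of Lemma~\ref{lemma:poly}}
\label{section:cubes}

Write $\gamma_i=\gamma_i(P)$, so that $[\gamma_i,\gamma_j]\leq\gamma_{i+j}$ for all $i,j\geq0$. Consider functions from the subsets of $[s+1]$ to $P$, multiplied pointwise. For $J\subseteq[s+1]$ and $a\in\gamma_{|J|}$, let $a^{(J)}$ be the function that equals $a$ on the supersets of $J$ and $1$ elsewhere. Let $\C$ be the group generated by all these functions.

We claim that if $\psi\in\C$ takes values in $H$ on all proper subsets of $[s+1]$, then $\psi([s+1])\in H$.

List the subsets as $J_1,\dots,J_N$ in order of nondecreasing size. Let $\C_i$ be the subgroup generated by the functions $a^{(J_j)}$ with $j\geq i$. We have
\[
\big[a^{(J)},b^{(J')}\big]=[a,b]^{(J\cup J')},\qquad[a,b]\in\gamma_{|J|+|J'|}\leq\gamma_{|J\cup J'|},
\]
and $J\cup J'$ does not precede $J$ in the list. So each $\C_i$ is normal in $\C$. It follows that every element of $\C_i$ has the form $a^{(J_i)}\psi'$ with $a\in\gamma_{|J_i|}$ and $\psi'\in\C_{i+1}$, where $\C_{N+1}=1$. Thus
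\[
\psi=b_1^{(J_1)}b_2^{(J_2)}\cdots b_N^{(J_N)},\qquad b_i\in\gamma_{|J_i|}.
\]
The value $\psi(J_i)$ is a product of some of $b_1,\dots,b_{i-1}$, followed by $b_i$. By induction $b_i\in H$ for all $i<N$. Also $b_N\in\gamma_{s+1}=1$. Hence $\psi([s+1])\in H$, as claimed.

Now we prove $g(t)\in H$ by induction on $|t|$. If $|t|>s$, write $t=t'+e_1+\dots+e_{s+1}$, where $t'\in\nn^r$ and the $e_j$ are standard unit vectors, not necessarily distinct. Put
\[
\psi(I)=g\Big(t'+\sum_{j\in I}e_j\Big),\qquad I\subseteq[s+1].
\]
A factor $a^{\ip{t}{c}}$ of $g$ contributes to $\psi$ the function
\[
\big(a^{\ip{t'}{c}}\big)^{(\emptyset)}\prod_{j=1}^{s+1}\big(a^{\ip{e_j}{c}}\big)^{(\{j\})},
\]
which lies in $\C$. So $\psi\in\C$. Its values on proper subsets lie in $H$ by the induction hypothesis, and the claim gives $g(t)=\psi([s+1])\in H$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lemma:primes}}
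\label{section:primes}

We use the theorem of Babai, Cameron and P\'alfy \cite{BCP}, in the form that it takes given the classification of finite simple groups. For every $d$ there is a constant $c(d)$ with the following property. If a primitive permutation group of degree $m$ has no composition factor that is an alternating group of degree greater than $d$ or a classical group of dimension greater than $d$, then its order is at most $m^{c(d)}$.

The Sylow class of the alternating group of degree $d$ tends to infinity with $d$, and classical groups of large dimension have alternating sections of large degree. Hence there is a constant $\kappa(s)$ such that every primitive group of degree $m$ and Sylow class at most $s$ has order at most $m^{\kappa(s)}$.

Write $W=G/H_0$, and choose a chain $H_0<H_1<\dots<H_k=G$ in which each subgroup is maximal in the next. Let $L_i$ be the permutation group induced by $H_i$ on $H_i/H_{i-1}$. It is primitive and has Sylow class at most $s$, so
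\[
\prod_i|L_i|\leq\prod_i|H_i:H_{i-1}|^{\kappa(s)}=|W|^{\kappa(s)} .
\]

Let $P$ be a $p$-subgroup with an orbit of size $\mu_p$. After conjugating $P$, we may assume that this is the orbit of the coset $H_0$. Then
\[
\mu_p=\prod_i|P\cap H_i:P\cap H_{i-1}| .
\]
The $i$-th factor is the size of an orbit of a $p$-subgroup of $L_i$, so it is at most $|L_i|_p$. Multiplying over all primes gives $\prod_p\mu_p\leq\prod_i|L_i|\leq|W|^{\kappa(s)}$. \hfill\IEEEQED

\end{document}
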